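\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\re}{\operatorname{Re}}

\title[Bounded Gaps in Hecke Equidistribution Problems]
{Bounded Gaps in Hecke Equidistribution Problems Without Zero-Free Regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

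\begin{document}

\begin{abstract}
Using a lattice point count and the large sieve for Dirichlet characters, we give a short proof of Thorner's theorem on bounded gaps between primes subject to a Hecke equidistribution condition. The argument stays in the half-plane of absolute convergence. It needs no zero density estimate, zero-free region, or Siegel--Walfisz theorem. As applications, we recover Thorner's results on primes represented by norm forms and on traces of Frobenius of diagonal curves.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Nobody knows whether infinitely many primes exceed a square by one. A classical substitute is due to Hecke \cite{Hecke}: the arguments of the Gaussian primes are equidistributed, so for each $\epsilon>0$ a positive proportion of the primes can be written as $p=a^2+b^2$ with $|a|\le\epsilon\sqrt p$. Hecke's theorem holds in every number field. Duke \cite{Duke} refined it, and applied it to prime values of norm forms and to point counts on diagonal curves.

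After the work of Goldston, Pintz, and Y{\i}ld{\i}r{\i}m, of Zhang, and of Maynard and Tao on small gaps between primes, it is natural to ask whether such primes occur close together. Call a set of integers \emph{admissible} if it omits a residue class modulo every prime. We say that a set of primes $\cP$ \emph{has dense clusters} if there is a constant $C_{\cP}>0$ such that, for every $k>C_{\cP}$ and every admissible set $\{h_1,\dots,h_k\}$,
\begin{equation}\label{eq:clusters}
\#\{m\le x:\#(\{m+h_1,\dots,m+h_k\}\cap\cP)\ge C_{\cP}^{-1}\log k\}\gg\frac{x}{(\log x)^k}
\end{equation}
as $x\to\infty$. Maynard \cite{Maynard} gave a criterion for this in terms of the distribution of $\cP$ in arithmetic progressions. Thorner \cite[Theorem 5.2]{Thorner} proved \eqref{eq:clusters} for the sets cut out by a ray class and by the angles of independent Hecke characters. Our purpose is to give a simpler proof of that theorem (Theorem \ref{thm:general} and Corollary \ref{cor:general} below) and of its two main applications.

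For the first, let $K$ be a number field of degree $n\ge2$ with norm $\N$, and let $\alpha_1,\dots,\alpha_n$ be a $\Z$-basis of an ideal $\fa$. Put $f(\vec x)=\N(\sum_j\alpha_jx_j)/\N\fa$. For subintervals $I_1,\dots,I_n$ of $[-1,1]$, write $\mathcal I=\prod_jI_j$ and
\[
\cP_{f,\mathcal I,K}=\{p:p=f(\vec x)\text{ for some $\vec x\in\Z^n$ with $p^{-1/n}\vec x\in\mathcal I$}\}.
\]

\begin{theorem}[{\cite[Theorem 1.1]{Thorner}}]\label{thm:norm}
If the interior of $\mathcal I$ meets the real hypersurface $f=1$, then $\cP_{f,\mathcal I,K}$ has dense clusters.
\end{theorem}

The hypothesis is tacit in \cite{Thorner}, and it is necessary. Without it, every point $p^{-1/n}\vec x$ lies on a face of $\mathcal I$. A face on which the fixed coordinate is nonzero accounts for at most one prime, and any other face for $O(x^{1-1/n})$ primes up to $x$. Thus \eqref{eq:clusters} fails.

The choice $K=\Q(i)$ and $\mathcal I=[-\epsilon,\epsilon]\times[-1,1]$ returns us to the opening example.

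\begin{corollary}
For $0<\epsilon<\frac12$, the set of primes $p=a^2+b^2$ with $|a|\le\epsilon\sqrt p$ has dense clusters.
\end{corollary}

For the second application, let $\cC$ be the affine curve $aX^\alpha+bY^\beta=c$, where $a,b,c$ are nonzero integers and $\alpha\ge\beta\ge2$. Put $d=\gcd(\alpha,\beta)$ and $M=\operatorname{lcm}(\alpha,\beta)$, and suppose that the genus $g=\frac12((\alpha-1)(\beta-1)-(d-1))$ is positive. Let $\mathcal N_d$ be $d$ if $-a/b$ is a $d$-th power modulo $p$, and $0$ otherwise. Set $a_{\cC}(p)=p+1-\mathcal N_d-\#\cC(\F_p)$ and
\[
\cP_{\cC,I}=\Big\{p:p\equiv1\ (\mathrm{mod}\ M),\ p\nmid abc,\ \frac{a_{\cC}(p)}{2g\sqrt p}\in I\Big\}.
\]

\begin{theorem}[{\cite[Theorem 1.3]{Thorner}}]\label{thm:curve}
For every interval $I\subset[-1,1]$ of positive length, $\cP_{\cC,I}$ has dense clusters.
\end{theorem}

A short interval about $0$ gives the primes with $|a_{\cC}(p)|\le\epsilon\sqrt p$, for instance on the curve $Y^2=X^5+1$.

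The difficulty in these theorems lies in a Bombieri--Vinogradov estimate. In \cite{Thorner} it comes from a zero density theorem, which rests on Duke's large sieve for Hecke characters and a fourth moment bound, together with Coleman's zero-free region and Siegel's theorem. Khale, O'Kuhn, Panidapu, Sun, and Zhang \cite{KOPSZ} also use zero density estimates, and reach shrinking sectors in Galois fields. Closer to our approach, Baier and Molla \cite{BM} treat fixed sectors in real quadratic fields by Vaughan's identity, and Jiang, L\"u, Thorner, and Wang \cite{JLTW} apply that identity to automorphic $L$-functions. Both papers rely on a Siegel--Walfisz theorem over a number field.

We prove only as much as Maynard's criterion requires, and this permits three simplifications.
\begin{enumerate}
\item Only twists by \emph{nonprincipal} Dirichlet characters need to be estimated. Their sums over ideals cancel on small boxes of lattice points, where the Hecke character is nearly constant. This replaces the functional equation, and the large sieve over $\Z$ then handles large conductors.
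\item The criterion lets us discard the multiples of one prime. A positivity argument in $\re(s)>1$ shows that at most one Dirichlet character of small conductor can cause trouble, so we discard it. This replaces the zero-free region and Siegel's theorem.
\item It is enough to find a well-distributed \emph{subset} of the given primes, and we choose one at random using a smooth weight. This removes the Erd\H os--Tur\'an inequality. It also settles, in every field, the passage from prime ideals to rational primes, which \cite{KOPSZ} carries out for Galois fields by inclusion--exclusion.
\end{enumerate}
Beyond textbook material, the proof of the general theorem quotes only Maynard's criterion and Hecke's equidistribution theorem, both of which \cite{Thorner} also needs. We use Hecke's theorem once, for a fixed modulus and with no error term. Our Bombieri--Vinogradov estimate is not the one in \cite{Thorner}: it has a smooth weight and an excluded prime, and its level is $\frac1{3n+5}$ in place of $\frac1{9n}$.

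The individual devices are known. Taking high derivatives in $\re(s)>1$ is an idea of Iwaniec and Kowalski \cite[pp.~40--42]{IK}, which Koukoulopoulos \cite{Kou} developed for arithmetic progressions. The positivity argument is a form of the Landau--Page argument, akin to the triangle inequality of Granville and Soundararajan (see \cite[Section 3]{Kou}). Maynard \cite{Maynard} removes an exceptional modulus as we do. Our treatment of large conductors follows Gallagher \cite{Gallagher} and Vaughan \cite{Vaughan}.

Section 2 contains the bounds for $L$-functions. We state the Bombieri--Vinogradov estimate in Section 3 and finish its proof in Section 4. In Section 5 we prove the general theorem and deduce Theorems \ref{thm:norm} and \ref{thm:curve}.

\section{Estimates for Hecke $L$-functions in $\re(s)>1$}

Fix a number field $K$ of degree $n$ and discriminant $d_K$, and a nonzero ideal $\fq\subset\cO_K$. Implied constants may depend on $K$ and $\fq$. Let $K_\R=K\otimes\R=\R^{r_1}\times\mathbb C^{r_2}$, with Euclidean length $|\cdot|$, and let $\mathrm{Id}(\fq)$ be the discrete group of fractional ideals coprime to $\fq$. Define
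\begin{equation}\label{eq:G}
G=(\mathrm{Id}(\fq)\times K_\R^\times)\big/\{((\gamma),r\gamma^{-1}):\gamma\in K^\times,\ \gamma\equiv1\ (\mathrm{mod}^\times\fq),\ r\in\R_{>0}\},
\end{equation}
and write $[\fa]$ for the class of $(\fa,1)$. By the unit theorem and the finiteness of the class number, $G$ is a compact abelian Lie group. Its identity component $G^0$ is a torus of dimension $n-1$, and $G/G^0$ is the narrow ray class group modulo $\fq$.

The characters of $G$ are the Hecke characters modulo $\fq$, written $\xi\lambda^{\mathbf m}$ in \cite{Thorner}. Such a character consists of unitary characters $\psi$ of $\mathrm{Id}(\fq)$ and $\psi_\infty$ of $K_\R^\times/\R_{>0}$ with $\psi((\gamma))=\psi_\infty(\gamma)$ for $\gamma\equiv1\ (\mathrm{mod}^\times\fq)$. We put $\psi(\fa)=0$ if $\fa$ is not coprime to $\fq$.

Fix an isomorphism $G^0\cong(\R/\Z)^{n-1}$. If $\psi$ has frequency $\mathbf m\in\Z^{n-1}$ on $G^0$, let $\|\psi\|=1+|\mathbf m|$. Then $\|\psi_1\overline{\psi_2}\|\le\|\psi_1\|\|\psi_2\|$. Since $K_\R^\times\to G$ is a smooth homomorphism, we also have
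\begin{equation}\label{eq:lip}
\psi_\infty(v')-\psi_\infty(v)\ll\|\psi\|\,|v'/v-1|\qquad(v,v'\in K_\R^\times).
\end{equation}

Choose an integral ideal $\fb$ in each narrow ray class modulo $\fq$, and put $B_0=|d_K|\,\N\fq\prod_\fb\N\fb$. Sums over $\fa$ run over nonzero integral ideals. There are $O(X)$ of these with norm at most $X$, and at most $\tau_n(m)$ with norm $m$, where $\tau_n$ is the $n$-fold divisor function.

\begin{lemma}\label{lem:lattice}
Let $\chi$ be a nonprincipal Dirichlet character modulo $q$, where $(q,B_0)=1$. For every character $\psi$ of $G$ and every $X\ge1$,
\[
\sum_{\N\fa\le X}\psi(\fa)\chi(\N\fa)\ll q\|\psi\|X^{1-1/n}.
\]
\end{lemma}

\begin{proof}
The primes dividing $q$ are unramified in $K$, and in an unramified extension of local fields every unit is the norm of a unit. Hence $\N:(\cO_K/q\cO_K)^\times\to(\Z/q\Z)^\times$ is onto, and
\begin{equation}\label{eq:complete}
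\sum_{\gamma\in\cO_K/q\cO_K}\chi(\N\gamma)=0.
\end{equation}

We treat each narrow ray class separately. The integral ideals in the class of $\fb^{-1}$ are the ideals $\gamma\fb^{-1}$, where $\gamma$ is a totally positive element of $\Gamma=\{\gamma\in\fb:\gamma\equiv1\ (\mathrm{mod}\ \fq)\}$. The set $\Gamma$ is a translate of the lattice $\fb\fq$. The usual fundamental domain for the units \cite[Chapter VI, \S3]{Lang} is a cone $\cF$ of totally positive elements of $K_\R^\times$ with the following properties. Each of these ideals arises from the same number of points of $\Gamma\cap\cF$. All coordinates of a point $v\in\cF$ have size $\asymp|v|$. The set $\cF_1=\{v\in\cF:\N v\le1\}$ is bounded, and its boundary is covered by finitely many Lipschitz images of $[0,1]^{n-1}$. With $R=(X\N\fb)^{1/n}$, it therefore suffices to show that
\[
\sum_{\gamma\in\Gamma\cap R\cF_1}\psi_\infty(\gamma)\chi(\N\gamma)\ll q\|\psi\|R^{n-1}.
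\]
There are $O(R^n)$ terms, so we may assume that $q\le R$.

Dilate a fixed tiling of $K_\R$ by fundamental parallelepipeds of $\fb\fq$ by the factor $q$. Each tile has diameter $O(q)$ and contains $q^n$ points of $\Gamma$. These points form a complete residue system modulo $q\cO_K$, because $q$ is coprime to $\fb\fq$. Only $O((R/q)^{n-1})$ tiles meet the boundary of $R\cF_1$, and they contribute $O(qR^{n-1})$.

In each tile contained in $R\cF_1$, choose a point $v$. By \eqref{eq:complete}, the sum over that tile is unchanged if we replace $\psi_\infty(\gamma)$ by $\psi_\infty(\gamma)-\psi_\infty(v)$. This difference vanishes if $n=1$, and it is $O(q\|\psi\|/|\gamma|)$ by \eqref{eq:lip}. For $n\ge2$, these tiles thus contribute
\[
\ll q\|\psi\|\sum_{\substack{\gamma\in\cO_K\\0<|\gamma|\ll R}}\frac1{|\gamma|}\ll q\|\psi\|R^{n-1}.\qedhere
\]
\end{proof}

For $\re(s)>1$, let
\[
L(s)=L(s,\psi,\chi)=\sum_\fa\frac{\psi(\fa)\chi(\N\fa)}{\N\fa^s}=\prod_\fp\Big(1-\frac{\psi(\fp)\chi(\N\fp)}{\N\fp^s}\Big)^{-1}.
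\]
A subscript $Y$ on a Dirichlet series denotes its truncation to the terms with $\N\fa\le Y$. Let $\chi$ be as in Lemma \ref{lem:lattice}, and put $\kappa=q\|\psi\||s|$, so that $\kappa\ge3$. Partial summation gives
\begin{equation}\label{eq:tail}
L^{(j)}(s)-L_Y^{(j)}(s)\ll_j\kappa Y^{-1/n}(\log Y)^j\qquad(Y\ge2,\ j\ge0).
\end{equation}
Taking $Y=\kappa^n$ and estimating $L_Y^{(j)}$ trivially, we obtain
\begin{equation}\label{eq:upper}
L^{(j)}(s)\ll_j(\log\kappa)^{j+1}.
\end{equation}

From now on $x$ is large, $\ell=\log x$, and $\sigma=1+1/\ell$. The von Mangoldt function of $K$ satisfies $\sum_{\N\fa=m}\Lambda(\fa)\le n\Lambda(m)$. The count of ideals and Chebyshev's bound give
\begin{equation}\label{eq:trivial}
\zeta_K(\sigma)\ll\ell,\qquad\sum_\fa\frac{\Lambda(\fa)(\log\N\fa)^{j-1}}{\N\fa^\sigma}\ll_j\ell^j\quad(j\ge1).
\end{equation}
Thus $(\log L)^{(j)}(s)\ll_j\ell^j$ on the line $\re(s)=\sigma$. The next result improves this exponent.

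\begin{theorem}\label{thm:derivative}
For each large $x$ there is a multiple $B$ of $B_0$, with $B\le x$ and $\varphi(B)/B\ge\varphi(B_0)/(2B_0)$, that has the following property. If $\chi$ is primitive of conductor $q>1$ and $(q,B)=1$, then for all $\psi$, all $j\ge1$, and $\re(s)=\sigma$,
\[
(\log L)^{(j)}(s,\psi,\chi)\ll_jq\|\psi\||s|\,\ell^{9j/10}.
\]
\end{theorem}

\begin{proof}
Let $T=\exp(\ell^{1/20})$. Call a primitive character $\chi$, of conductor $q>1$ coprime to $B_0$, \emph{exceptional} if there are $\psi$ and $s=\sigma+it$ with
\[
\kappa\le T\qquad\text{and}\qquad|L(s,\psi,\chi)|<\ell^{-4/5}.
\]
Suppose that $\chi_1\ne\chi_2$ are both exceptional, with associated $\psi_1,t_1$ and $\psi_2,t_2$. For $|z_1|,|z_2|\le1$, we have
\[
3+2\re(z_1+z_2+z_1\overline{z_2})\ge|1+z_1+z_2|^2\ge0.
\]
Take $z_\nu=\psi_\nu(\fp^r)\chi_\nu(\N\fp^r)\N\fp^{-irt_\nu}$, divide by $r\N\fp^{r\sigma}$, sum over all $\fp$ and $r\ge1$, and exponentiate. The result is
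\[
1\le\zeta_K(\sigma)^3\,|L(\sigma+it_1,\psi_1,\chi_1)|^2\,|L(\sigma+it_2,\psi_2,\chi_2)|^2\,|L(\sigma+i(t_1-t_2),\psi_1\overline{\psi_2},\chi_1\overline{\chi_2})|^2.
\]
The character $\chi_1\overline{\chi_2}$, taken modulo the product of the two conductors, is nonprincipal. So \eqref{eq:upper} applies to the last factor, with $\kappa\le2T^2$. The right side is therefore $\ll\ell^{3-16/5+1/10}=\ell^{-1/10}$, a contradiction for large $x$.

Hence there is at most one exceptional character. If it exists, let $B$ be $B_0$ times a prime factor of its conductor. Otherwise let $B=B_0$. In both cases $B\le B_0T\le x$, and the bound for $\varphi(B)/B$ holds.

Now let $\chi$ be as in the statement, so that it is not exceptional. If $\kappa>T$, the bound $\ell^j\ll_jT<\kappa$ suffices. If $\kappa\le T$, then \eqref{eq:upper} gives
\[
\frac{L^{(r)}}{L}(s)\ll_r\ell^{4/5+(r+1)/20}\le\ell^{9r/10}\qquad(r\ge1).
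\]
By induction on $j$, the function $(\log L)^{(j)}$ is a linear combination of products $\prod_\nu(L^{(r_\nu)}/L)$ with $r_\nu\ge1$ and $\sum_\nu r_\nu=j$, with coefficients depending only on $j$. Each such product is $O_j(\ell^{9j/10})$.
\end{proof}

\section{A Weighted Bombieri--Vinogradov Estimate}

Fix a smooth function $\Phi:G\to[0,1/n]$, and give each rational prime the weight
\begin{equation}\label{eq:rho}
\rho(p)=\sum_{\N\fp=p,\ \fp\nmid\fq}\Phi([\fp])\in[0,1].
\end{equation}
Put $\theta=1/(3n+5)$ and $Q=x^\theta$. We write $\sum'$ for a sum over moduli coprime to the integer $B$ of Theorem \ref{thm:derivative}, and $\sum^*$ for a sum over primitive characters.

\begin{theorem}\label{thm:BV}
For every $D>0$, uniformly for intervals $J\subset[x,3x]$,
\begin{equation}\label{eq:BV}
\sideset{}{'}\sum_{q\le Q}\max_{(a,q)=1}\Bigg|\sum_{\substack{p\in J\\p\equiv a\,(\mathrm{mod}\,q)}}\rho(p)-\frac1{\varphi(q)}\sum_{p\in J}\rho(p)\Bigg|\ll_{D,\Phi}\frac{x}{(\log x)^D}.
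\end{equation}
\end{theorem}

We deduce this from an estimate for a single Hecke character, whose proof occupies Section 4.

\begin{proposition}\label{prop:BV}
Let $W$ be smooth and supported in $[\frac12,4]$, with $|W^{(r)}|\le\Delta$ for $0\le r\le3$. Define
\[
S(\psi,\chi)=\sum_\fp\sum_{r\ge1}\frac{\psi(\fp^r)\chi(\N\fp^r)}{r}\,W\Big(\frac{\N\fp^r}{x}\Big).
\]
For every $A>0$ and every character $\psi$ of $G$,
\begin{equation}\label{eq:prop}
\sideset{}{'}\sum_{1<q\le Q}\frac1{\varphi(q)}\ \sideset{}{^*}\sum_{\chi\bmod q}|S(\psi,\chi)|\ll_A\Delta\|\psi\|x\ell^{-A}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:BV}]
Choose $W$ with values in $[0,1]$, equal to $1$ on $x^{-1}J$ and vanishing at distance more than $\ell^{-D-1}$ from it. We may take $\Delta\ll\ell^{3D+3}$. Replacing the condition $p\in J$ by the weight $W(p/x)$ changes the $q$-th term of \eqref{eq:BV} by $O(x\ell^{-D-1}/\varphi(q))$, and so changes the sum by $O(x\ell^{-D})$.

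Detect the congruence with Dirichlet characters. Every prime now counted exceeds $Q$. Hence the principal character cancels the subtracted term, and each other character may be replaced by the primitive character inducing it. Since $\sum_{m\le Q}1/\varphi(mq)\ll\ell/\varphi(q)$, the smoothed sum is
\begin{equation}\label{eq:smoothed}
\ll\ell\sideset{}{'}\sum_{1<q\le Q}\frac1{\varphi(q)}\ \sideset{}{^*}\sum_{\chi\bmod q}\Big|\sum_p\rho(p)\chi(p)W(p/x)\Big|.
\end{equation}
As $\Phi$ is smooth, its Fourier series $\Phi=\sum_\psi\widehat\Phi(\psi)\psi$ satisfies $\sum_\psi|\widehat\Phi(\psi)|\,\|\psi\|<\infty$. Only $O(\sqrt x)$ ideals $\fp^r$ have composite norm at most $4x$, so the innermost sum in \eqref{eq:smoothed} equals
\[
\sum_\psi\widehat\Phi(\psi)S(\psi,\chi)+O(\sqrt x).
\]
By Proposition \ref{prop:BV} with $A=4D+4$, the expression \eqref{eq:smoothed} is $\ll x\ell^{-D}+\ell Q\sqrt x\ll x\ell^{-D}$.
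\end{proof}

\section{Proof of Proposition \ref{prop:BV}}

\subsection{Reduction to a mean value}

For $j\ge1$, let $W_j(u)=W(u)(\log xu)^{-j}$. Three integrations by parts show that its Mellin transform satisfies
\begin{equation}\label{eq:decay}
\widetilde W_j(s)=\int_0^\infty W_j(u)u^{s-1}\,du\ll_j\Delta\ell^{-j}|s|^{-3}\qquad(\re(s)=\sigma).
\end{equation}
Differentiating $\log L$ a total of $j$ times multiplies its coefficient at $\fp^r$ by $(-\log\N\fp^r)^j$. Mellin inversion therefore gives, for every $j\ge1$,
\begin{equation}\label{eq:mellin}
S(\psi,\chi)=\frac{(-1)^j}{2\pi i}\int_{(\sigma)}(\log L)^{(j)}(s,\psi,\chi)\,\widetilde W_j(s)x^s\,ds.
\end{equation}
Here $|x^s|=ex$. By Theorem \ref{thm:derivative}, every character in \eqref{eq:prop} satisfies
\[
S(\psi,\chi)\ll_jq\Delta\|\psi\|x\ell^{-j/10}.
\]

Put $Z=\ell^{2(A+n^2+3)}$. The conductors $q\le Z$ contribute $O_j(Z^2\Delta\|\psi\|x\ell^{-j/10})$ to \eqref{eq:prop}, which is acceptable once $j$ is large in terms of $A$ and $n$. For $q>Z$ we have $\varphi(q)\gg Z^{1/2}$. It thus remains to prove that
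\begin{equation}\label{eq:mean}
\sum_\chi|S(\psi,\chi)|\ll\Delta\|\psi\|x\ell^{n^2+3}.
\end{equation}
Here and below, $\sum_\chi$ runs over the primitive characters with conductor $1<q\le Q$ coprime to $B$. There are at most $Q^2$ of them.

\subsection{Completing the proof}

Let $\re(s)=\sigma$, and put
\[
F=-L'/L,\qquad H=1/L,\qquad U=Q^2,\qquad Y=Q^{3n}.
\]
Since $LH=1$ and $LF=-L'$, we have Vaughan's identity in the form
\begin{equation}\label{eq:vaughan}
F=P-(L'-L_Y')H_U-(L-L_Y)F_UH_U+L\,(F-F_U)(H-H_U),
\end{equation}
where $P=F_U-L_Y'H_U-L_YF_UH_U$. We insert this into \eqref{eq:mellin} with $j=1$.

The Dirichlet polynomial $P$ has length at most $U^2Y=x/Q<x/2$. Since $W_1$ is supported in $[\frac12,4]$, Mellin inversion shows that $P$ contributes nothing to the integral.

By \eqref{eq:trivial}, each of $L$, $F_U$, and $H_U$ is $O(\ell)$. By \eqref{eq:tail}, the second and third terms on the right of \eqref{eq:vaughan} are then $O(q\|\psi\||s|Q^{-3}\ell^2)$. Summed over $\chi$, they give $O(\|\psi\||s|\ell^2)$.

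For the last term we use the large sieve inequality \cite[Chapter 27, Theorem 4]{Davenport}: for arbitrary complex numbers $a_m$,
\[
\sum_{q\le Q}\ \sideset{}{^*}\sum_{\chi\bmod q}\Big|\sum_{X<m\le2X}a_m\chi(m)\Big|^2\ll(X+Q^2)\sum_{X<m\le2X}|a_m|^2.
\]
Group the ideals by their norms. Each of $F-F_U$ and $H-H_U$ takes the form $\sum_{m>U}b(m)\chi(m)m^{-s}$, where $b(m)$ does not depend on $\chi$ and $|b(m)|\le\tau_n(m)\log m$. Recall that $\sum_{m\le2X}\tau_n(m)^2\ll X(\log X)^{n^2-1}$. For $X\ge U=Q^2$, it follows that
\[
\sum_\chi\Big|\sum_{X<m\le2X}\frac{b(m)\chi(m)}{m^s}\Big|^2\ll X^{-2/\ell}(\log X)^{n^2+1}.
\]
Taking $X=2^\nu U$ and applying Minkowski's inequality, we get
\[
\Big(\sum_\chi\Big|\sum_{m>U}\frac{b(m)\chi(m)}{m^s}\Big|^2\Big)^{1/2}\ll\sum_{\nu\ge0}2^{-\nu/\ell}(\ell+\nu)^{(n^2+1)/2}\ll\ell^{(n^2+3)/2}.
\]
By the Cauchy--Schwarz inequality, $\sum_\chi|L(F-F_U)(H-H_U)|\ll\ell^{n^2+4}$.

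Altogether $\sum_\chi|F-P|\ll\|\psi\||s|\ell^{n^2+4}$. Now \eqref{eq:decay} and \eqref{eq:mellin} with $j=1$ give \eqref{eq:mean}, and Proposition \ref{prop:BV} follows.\qed

\section{Proofs of Theorems \ref{thm:norm} and \ref{thm:curve}}

We need two results from the literature. The first is Hecke's equidistribution theorem \cite{Hecke} (see also \cite[Chapter XV, \S5]{Lang}): for every continuous function $\Phi$ on $G$,
\begin{equation}\label{eq:hecke}
\lim_{y\to\infty}\frac{\log y}{y}\sum_{\N\fp\le y,\ \fp\nmid\fq}\Phi([\fp])=\int_G\Phi,
\end{equation}
where $G$ carries its Haar probability measure. The second is \cite[Theorem 3.1]{Maynard}, which we state for $\mathcal A=\mathbb N$, $\alpha=1$, and the forms $m+h_i$. In this case parts (1) and (3) of Maynard's Hypothesis 1 hold trivially.

\begin{theorem}[Maynard]\label{thm:maynard}
For $0<\theta<1$ there is a constant $C_\theta$ with the following property. Let $\{h_1,\dots,h_k\}$ be an admissible set of positive integers with $k\ge C_\theta$, let $\delta>1/\log k$, and let $\cP$ be a set of primes. Suppose that for each large integer $x$ there is a positive integer $B\le x$ such that each interval $J=[x+h_i,2x+h_i)$ satisfies
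\begin{equation}\label{eq:M1}
\frac{\varphi(B)}{B}\,\#(\cP\cap J)\ge\frac{\delta x}{\log x}
\end{equation}
and
\begin{equation}\label{eq:M2}
\sum_{\substack{q\le x^\theta\\(q,B)=1}}\max_{(a,q)=1}\Big|\#\{p\in\cP\cap J:p\equiv a\ (\mathrm{mod}\ q)\}-\frac{\#(\cP\cap J)}{\varphi(q)}\Big|\ll\frac{\#(\cP\cap J)}{(\log x)^{100k^2}}.
\end{equation}
Then, for large $x$,
\[
\#\{x\le m<2x:\#(\{m+h_1,\dots,m+h_k\}\cap\cP)\ge C_\theta^{-1}\delta\log k\}\gg\frac{x}{(\log x)^k\exp(C_\theta k)}.
\]
\end{theorem}

We can now prove the general theorem.

\begin{theorem}\label{thm:general}
Let $K$ be a number field, $\fq$ a nonzero integral ideal, and $\Omega$ a subset of the group \eqref{eq:G} with nonempty interior. Then
\[
\cP_\Omega=\{p:p=\N\fp\text{ for some prime ideal $\fp\nmid\fq$ with $[\fp]\in\Omega$}\}
\]
has dense clusters.
\end{theorem}

\begin{proof}
Choose a smooth $\Phi:G\to[0,1/n]$, supported in $\Omega$, with $\eta=\int_G\Phi>0$. Define $\rho$ by \eqref{eq:rho}, so that $\rho$ vanishes outside $\cP_\Omega$. Form a random set $\cP\subset\cP_\Omega$ by including each $p\in\cP_\Omega$ independently with probability $\rho(p)$.

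Hoeffding's inequality \cite{Hoeffding} says that a sum of at most $y$ independent random variables with values in $[0,1]$ differs from its mean by more than $t$ with probability at most $2\exp(-2t^2/y)$. For integers $1\le a\le q\le y$, the inequality
\begin{equation}\label{eq:round}
\Bigg|\sum_{\substack{p\le y\\p\equiv a\,(\mathrm{mod}\,q)}}(\mathbf 1_{\cP}(p)-\rho(p))\Bigg|\le y^{2/3}
\end{equation}
therefore fails with probability at most $2\exp(-2y^{1/3})$. These probabilities have a finite sum over all triples $(a,q,y)$. So we may fix one set $\cP\subset\cP_\Omega$ for which \eqref{eq:round} holds for all large $y$ and all $a\le q\le y$.

Let $\{h_1,\dots,h_k\}$ be admissible. A translation changes the count in \eqref{eq:clusters} by $O(1)$, so we may assume that the $h_i$ are positive. Take $\theta=1/(3n+5)$, take $B$ from Theorem \ref{thm:derivative}, and let $J=[x+h_i,2x+h_i)$. Prime ideals of degree greater than one do not affect \eqref{eq:hecke}. Thus \eqref{eq:hecke} and the case $q=1$ of \eqref{eq:round} give
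\[
\#(\cP\cap J)\sim\eta x/\log x.
\]
Hence \eqref{eq:M1} holds for large $x$ with $\delta=\eta\varphi(B_0)/(4B_0)$, which does not depend on $k$ or the $h_i$.

By \eqref{eq:round}, the left sides of \eqref{eq:M2} and \eqref{eq:BV} differ by $O(x^{\theta+2/3})$, and $\theta\le\frac18$. So \eqref{eq:M2} follows from Theorem \ref{thm:BV} with $D=100k^2+2$. Theorem \ref{thm:maynard} now gives \eqref{eq:clusters} for $\cP$, and hence for $\cP_\Omega$, with the constant $\max\{C_\theta,C_\theta/\delta,e^{1/\delta}\}$.
\end{proof}

This contains \cite[Theorem 5.2]{Thorner}, which can be stated as follows.

\begin{corollary}\label{cor:general}
Let $\lambda_1,\dots,\lambda_r$ be multiplicatively independent Hecke characters modulo $\fq$, let $\mathfrak I$ be a narrow ray class modulo $\fq$, and let $I_1,\dots,I_r$ be arcs of positive length on the unit circle. The set of primes $p=\N\fp$ with $\fp\in\mathfrak I$ and $\lambda_j(\fp)\in I_j$ for all $j$ has dense clusters.
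\end{corollary}

\begin{proof}
A character that is trivial on $G^0$ has finite order. By independence, no nontrivial monomial in the $\lambda_j$ is trivial on $G^0$. Hence $(\lambda_1,\dots,\lambda_r)$ maps $G^0$, and so every component of $G$, onto the $r$-dimensional torus. The preimage of $\prod_jI_j$ in the component $\mathfrak I$ thus has nonempty interior, and Theorem \ref{thm:general} applies to it.
\end{proof}

The remaining deductions correspond to those in \cite[Section 3]{Duke}. We include them for completeness.

\begin{proof}[Proof of Theorem \ref{thm:norm}]
Take $\fq=\cO_K$, and identify $\R^n$ with $K_\R$ by $\vec x\mapsto\sum_j\alpha_jx_j$, so that $\Z^n$ corresponds to $\fa$. Let $V$ be the set of $v$ such that $f(v)>0$ and $f(v)^{-1/n}v$ lies in the interior of $\mathcal I$. By hypothesis, $V$ is a nonempty open cone in $K_\R^\times$. So the image $\Omega$ of $\{\fa^{-1}\}\times V$ in $G$ is nonempty and open.

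Suppose that $\N\fp=p$ and $[\fp]\in\Omega$. By \eqref{eq:G}, there are $\gamma\in K^\times$, $r>0$, and $v\in V$ with $(\gamma)=\fa\fp$ and $\gamma=rv$. Then $\gamma\in\fa\cap V$ and $f(\gamma)=p$, so $p^{-1/n}\gamma\in\mathcal I$. Hence $\cP_\Omega\subset\cP_{f,\mathcal I,K}$, and Theorem \ref{thm:general} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curve}]
Let $K=\Q(e^{2\pi i/M})$. Since $g\ge1$, we have $M\ge3$ and $K_\R=\mathbb C^{n/2}$. For $\fp\nmid M$, let $\chi_\fp$ be the $M$-th power residue symbol. Let $E$ be the set of pairs $(u,v)\in(\Z/M\Z)^2$ such that $\alpha u=\beta v=0$ and none of $u$, $v$, $u+v$ is zero. Then $\#E=2g$. For $(u,v)\in E$ and $\fp\nmid Mabc$, put
\[
\mathcal J_{u,v}(\fp)=-\sum_{\substack{z_1,z_2\bmod\fp\\z_1+z_2=-1}}\chi_\fp^u(z_1)\chi_\fp^v(z_2),\qquad
\psi_{u,v}(\fp)=\chi_\fp^u\Big(\frac{-c}{a}\Big)\chi_\fp^v\Big(\frac{-c}{b}\Big)\frac{\mathcal J_{u,v}(\fp)}{\sqrt{\N\fp}}.
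\]
The Jacobi sum $\mathcal J_{u,v}(\fp)$ has absolute value $\sqrt{\N\fp}$.

If $\N\fp=p$ is prime, then $p\equiv1\ (\mathrm{mod}\ M)$ and $\chi_\fp$ is a character of $\F_p^\times$ of order $M$. Write $aX^\alpha=-cz_1$ and $bY^\beta=-cz_2$, and count the solutions $X$ and $Y$ using the characters $\chi_\fp^u$ and $\chi_\fp^v$ with $\alpha u=\beta v=0$. The pair $(0,0)$ contributes $p$ to $\#\cC(\F_p)$, and pairs with exactly one zero entry contribute nothing. The pairs with $v=-u\ne0$ contribute $-\sum_{du=0,\,u\ne0}\chi_\fp^u(-b/a)=1-\mathcal N_d$. Therefore
\begin{equation}\label{eq:trace}
\frac{a_{\cC}(p)}{\sqrt p}=\sum_{(u,v)\in E}\psi_{u,v}(\fp).
\end{equation}

Weil \cite{Weil} proved that the multiplicative extension of $\mathcal J_{u,v}$ satisfies
\[
\mathcal J_{u,v}((\gamma))=\prod_{\tau\in\Sigma_{u,v}}\tau(\gamma)\qquad\text{for }\gamma\equiv1\ (\mathrm{mod}^\times M^2).
\]
Here $\Sigma_{u,v}$, given by Stickelberger's theorem, contains exactly one member of each conjugate pair of embeddings $K\to\mathbb C$. By Artin reciprocity, the two residue symbols in $\psi_{u,v}$ are ray class characters modulo a sufficiently high power $\fq$ of $(Mabc)$. For such $\fq$, each $\psi_{u,v}$ is therefore a character of $G$, and its infinite part has the form $w\mapsto\prod_{j=1}^{n/2}(w_j/|w_j|)^{\pm1}$.

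Consider the continuous function $\Psi=\frac1{2g}\re\sum_{(u,v)\in E}\psi_{u,v}$ on $G$. At the class of $(\cO_K,(e^{i\vartheta},1,\dots,1))$, every $\psi_{u,v}$ equals $e^{\pm i\vartheta}$, so $\Psi$ equals $\cos\vartheta$. Thus $\Psi$ takes every value in $[-1,1]$, and $\Omega=\Psi^{-1}(I)$ has nonempty interior. By \eqref{eq:trace} we have $\cP_\Omega\subset\cP_{\cC,I}$, and Theorem \ref{thm:general} completes the proof.
\end{proof}

\end{document}
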